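# Homology of Configuration Spaces of Finite Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homology of the configuration spaces of a manifold of dimension at least two is representation stable. For graphs, Hainaut, Knudsen and Wawrykow recently found the leading asymptotics and conjectured that the multiplicities of irreducible representations are eventually polynomial. We prove this for every finite connected complex other than the circle, where it fails. We also show that, in each degree and over every field, the Betti numbers of the ordered configuration spaces have an exponential generating function in $\mathbb Q[t,e^t,(1-t)^{-1}]$.

## 1. Introduction

For a space $X$, let $F_n(X)$ be the space of $n$ distinct labeled points of $X$, and let $B_n(X)=F_n(X)/\Sigma_n$. A basic problem is to describe how the homology of these spaces in a fixed degree depends on $n$. For connected orientable manifolds of dimension at least two, Church proved representation stability [Chu], and Church, Ellenberg and Farb explained it using FI-modules [CEF]. Tosteson [Tos] and Petersen [Pet] extended such results to certain singular spaces. Kosar noted that representation stability holds for the polychromatic configuration spaces of Euclidean spaces of dimension at least two. He asked what can be said about their homology when Euclidean space is replaced by a CW complex [Kos].

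This question is difficult even for ordinary configuration spaces, because of local cut points. On a graph, the Betti numbers of $F_n$ can grow faster than $n!$. An, Drummond-Cole and Knudsen showed that those of $B_n$ are eventually polynomial, using an action of a polynomial ring [ADK]. The corresponding algebra for ordered configurations is not Noetherian, and finite presentation fails already for the tripod [Waw]. Hainaut, Knudsen and Wawrykow nevertheless computed the leading terms of the Betti numbers and multiplicities [HKW]. They conjectured that the multiplicities are eventually polynomial. For the Betti numbers they proposed no conjecture.

We prove their conjecture, with the necessary exception of the circle, and we determine the form of the Betti numbers. Both results hold for finite complexes of any dimension. We treat any number of colors, but only the collision rule under which all points are distinct.

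The proof has two main steps. First, we attach a sink, where points may collide, to each branching cut point. Sinks were introduced by Chettih and Lütgehetmann [CL], and Ramos studied representation stability for graphs in which every vertex is a sink [Ram]. We show that attaching a sink *next to* a cut point changes the homology only by an explicit direct summand. Second, the sinks give an action of a Noetherian commutative algebra. The chains are not finitely generated over it, but the infinitely generated part splits off, one piece of $X$ at a time.

In section 2 we state our theorems. In section 3 we review the algebra we need and reduce the first three theorems to a single statement. Section 4 studies the pieces that remain when the cut points are removed, and section 5 reassembles them. Section 6 treats the integral homology of graphs, and section 7 lists some questions. The chain model we use is verified in the appendix.

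## 2. Preliminaries

Throughout, $X$ is a finite connected simplicial complex that is homeomorphic to neither a point nor a circle. Disconnected complexes can be handled by the Künneth theorem.

**Definition.** A vertex of $X$ is a *junction* if its link is disconnected and does not consist of exactly two points. Let $W$ be the set of junctions. A *piece* is a component of $X-W$. A piece is *thin* if it is an interval and *thick* otherwise. Put
$$a=\#\{\text{thin pieces}\},\qquad d=\#\{\text{junctions}\}+\#\{\text{thick pieces}\}.$$

Suppose an edge is a maximal simplex and one of its endpoints is not a junction. Then the link of that endpoint consists of one or two points. Hence a piece containing a maximal edge is thin. In a thick piece, every edge has nonempty link and every vertex has nonempty connected link.

**Examples.**

1. For a manifold of dimension at least two, $a=0$ and $d=1$.
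2. For a graph without bivalent vertices, $a$ is the number of edges and $d$ is the number of vertices of valence at least three.
3. For $S^2\vee S^2$, $a=0$ and $d=3$.

Our theorem on Betti numbers is the following.

**Theorem 2.1.** *Fix a field $\Bbbk$ and $i\ge0$, and let $b_n=\dim H_i(F_n(X);\Bbbk)$. There are polynomials $g_0,\dots,g_d\in\mathbb Q[t]$ such that*
$$\sum_{n\ge0}b_n\frac{t^n}{n!}=\frac{g_0(t)+g_1(t)e^t+\dots+g_d(t)e^{dt}}{(1-t)^a}.$$
*In particular, $b_n=p(n)\,n!+O((d+1)^n)$, where $p$ is a polynomial of degree less than $a$ with coefficients in $\mathbb Q[e]$.*

For the tripod and $i=1$, the series is $e^t-(1-2t)/(1-t)^3$.

For $\vec n=(n_1,\dots,n_m)$ with sum $n$, let $B_{\vec n}(X)=F_n(X)/(\Sigma_{n_1}\times\dots\times\Sigma_{n_m})$. This is the space of configurations with $n_c$ indistinguishable points of color $c$. For a partition $\lambda$ and large $n$, let $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$.

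**Theorem 2.2.** *Fix $i\ge0$.*

1. *For every $m$, the series $\sum_{\vec n}\dim H_i(B_{\vec n}(X);\mathbb Q)\,z_1^{n_1}\cdots z_m^{n_m}$ is a polynomial divided by*
$$(1-z_1-\dots-z_m)^a\prod_{c=1}^m(1-z_c)^d.$$
2. *For every $\lambda$, the multiplicity in $H_i(F_n(X);\mathbb Q)$ of the irreducible representation indexed by $\lambda[n]$ is a polynomial in $n$ for large $n$.*

For graphs, part 2 is the conjecture of [HKW]. The circle must be excluded: the multiplicity of $(n-2,2)$ in $H_0(F_n(S^1);\mathbb Q)$ is $\lfloor n/2\rfloor-1$.

Taking $m=1$ shows that the rational Betti numbers of $B_n(X)$ are eventually polynomial. In positive characteristic this fails for $S^2$, since $H_1(B_n(S^2);\mathbb Z)=\mathbb Z/(2n-2)$ for $n\ge2$. A single junction restores it.

**Theorem 2.3.** *Suppose $X$ has a junction. For every field $\Bbbk$ and every $i$, $\dim H_i(B_n(X);\Bbbk)$ is a polynomial in $n$ for large $n$.*

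For graphs we also obtain an integral statement.

**Theorem 2.4.** *If $X$ is a graph, then one positive integer annihilates the torsion of $H_i(F_n(X);\mathbb Z)$ for all $i$ and $n$.*

## 3. Species and $\mathrm{FI}_d$-Modules

A *species* is a functor $M$ from finite sets and bijections to abelian groups. We say that $M(I)$ has *weight* $|I|$. The tensor product is
$$(M\otimes M')(I)=\bigoplus_{J\subset I}M(J)\otimes M'(I-J).$$
We use three species repeatedly.

- $V$ is $\mathbb Z$ in weight one and zero in other weights.
- $S$ is $\mathbb Z$ on every set. It is the free commutative algebra on $V$.
- $T$ is spanned by linear orders. It is the free associative algebra on $V$.

We write $F_I(Y)$ for the space of configurations in $Y$ labeled by $I$. The singular chains of these spaces form a complex of species $C_*(F(Y))$.

We work in three settings at once. Each consists of a semisimple symmetric monoidal category $\mathcal V$ and a symmetric monoidal functor from species to $\mathcal V$.

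- **(A)** Here $\Bbbk=\mathbb Q$, and $\mathcal V$ consists of species of rational vector spaces. The functor is $-\otimes\mathbb Q$.
- **(B)** Here $\Bbbk$ is any field, and $\mathcal V$ consists of functors from finite ordered sets and order-preserving bijections to vector spaces. The tensor product is given by the same formula. The functor tensors with $\Bbbk$ and forgets the symmetric group actions.
- **(C)** Here $\Bbbk$ is any field, and $\mathcal V$ consists of weight-graded vector spaces. The functor tensors with $\Bbbk$ and takes coinvariants. In this setting we assume $W\ne\emptyset$.

We keep the same name for a species and its image in $\mathcal V$. Formulas written with elements stand for the corresponding morphisms, with the usual signs. The shift $[j]$ raises homological degree by $j$.

Let $\mathcal H_i(Y)$ be the homology of the image of $C_*(F(Y))$ in $\mathcal V$. In weight $n$ it is $H_i(F_n(Y);\Bbbk)$ in (A) and (B), and $H_i(B_n(Y);\Bbbk)$ in (C).

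A module over $S^{\otimes r}$ is an $\mathrm{FI}_r$-module in (A), an $\mathrm{OI}_r$-module in (B), and a graded module over a polynomial ring in $r$ variables in (C).

**Theorem 3.1** (Sam–Snowden [SS, §7.1]). *Over a Noetherian ring, submodules of finitely generated $\mathrm{FI}_r$-modules or $\mathrm{OI}_r$-modules are finitely generated. Over a field, the dimension in weight $n$ of such a finitely generated module is $\sum_{j=1}^r p_j(n)j^n$ for large $n$, where the $p_j$ are rational polynomials.*

An object $M$ that is finite-dimensional in each weight has a class $[M]$ in the Grothendieck ring of $\mathcal V$, completed by weight. This class is its sequence of characters in (A), its exponential generating function in (B), and its Hilbert series in (C). In each case $(1-[V])[T]=1$.

**Definition.** Let $\mathcal G_r$ be the group generated by the classes of finitely generated $S^{\otimes r}$-modules.

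Thus $\mathcal G_0$ consists of the classes supported in finitely many weights. We have $\mathcal G_r\subset\mathcal G_{r+1}$ and $\mathcal G_r\mathcal G_s\subset\mathcal G_{r+s}$. We will prove the following.

**Theorem 3.2.** *In each of the three settings, $(1-[V])^a\,[\mathcal H_i(X)]\in\mathcal G_d$ for all $i$.*

*Proof of Theorems 2.1–2.3, assuming Theorem 3.2.* In (B), Theorem 3.1 shows that each element of $\mathcal G_d$ has the form $g(t)=\sum_{j=0}^dg_j(t)e^{jt}$. This gives the formula in Theorem 2.1. The principal part of $g(t)/(1-t)^a$ at $t=1$ contributes $p(n)\,n!$. The remainder is entire of exponential type at most $d$, so Cauchy's estimate bounds its contribution by $O((d+1)^n)$.

In (A), apply the monoidal functor $M\mapsto\bigoplus_nM(n)\otimes_{\Sigma_n}(\mathbb Q^m)^{\otimes n}$. In multidegree $\vec n$, it sends $\mathcal H_i(X)$ to $H_i(B_{\vec n}(X);\mathbb Q)$. It sends $[V]$ to $z_1+\dots+z_m$. It sends finitely generated $S^{\otimes d}$-modules to finitely generated modules over a polynomial ring with $d$ variables of each color. This proves Theorem 2.2(1).

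For part 2, let $\lambda$ have $m-1$ parts. By the Jacobi–Trudi formula, the multiplicity is the coefficient of $z^{\lambda[n]}$ in the series of part 1 multiplied by $\prod_{c<c'}(1-z_{c'}/z_c)$. The coefficient of any fixed monomial in $z_2,\dots,z_m$ is a Laurent polynomial in $z_1$ divided by a power of $1-z_1$. Its coefficients are therefore eventually polynomial.

In (C), Theorem 3.2 says that the Hilbert series is a polynomial divided by $(1-t)^{a+d}$. This proves Theorem 2.3. $\square$

## 4. Configuration Spaces of the Pieces

### 4.1. Cohomology

The first lemma is a form of Tosteson's criterion [Tos]. We include a proof using the complex of Bendersky and Gitler [BG].

**Lemma 4.1.** *Let $P$ be a thick piece and $\Bbbk$ a field. With the maps induced by forgetting points, $I\mapsto H^j(F_I(P);\Bbbk)$ is a finitely generated FI-module.*

*Proof.* Let $\Delta\subset P^n$ be the small diagonal. We first show that $H^*(P^n,P^n-\Delta)$ is finite-dimensional and vanishes below degree $2(n-1)$.

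Stratify $\Delta\cong P$ by its finitely many open simplices. By the long exact sequences of local cohomology, it suffices to treat one stratum. An open $m$-simplex $\sigma$ has a neighborhood $\sigma\times\operatorname{Cone}(\operatorname{lk}\sigma)$. So the local cohomology of $P^n$ along the corresponding stratum is
$$H^*(\mathbb R^{m(n-1)},\mathbb R^{m(n-1)}-0)\otimes\big(\widetilde H^{*-1}(\operatorname{lk}\sigma)\big)^{\otimes n}.$$
As $P$ is thick, $\widetilde H^{*-1}(\operatorname{lk}\sigma)$ vanishes below degree $\max(2-m,0)$. The claim follows.

For a singular simplex $\sigma$ of $P^I$, let $G_\sigma$ be the graph on $I$ whose edges are the pairs of points that coincide somewhere on $\sigma$. For a simple graph $G$ on $I$, let $C^*(G)$ consist of the cochains supported on simplices with $G\subset G_\sigma$. By the theorem on small simplices, the inclusion
$$C^*(P^I,P^I-\Delta_G)\subset C^*(G)$$
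is a quasi-isomorphism. Here $\Delta_G$ is the locus where the points in each component of $G$ coincide.

Form the double complex $\bigoplus_GC^*(G)$, in which each edge has degree $-1$ and the second differential deletes edges with alternating signs. For a fixed $\sigma$, the second differential is acyclic unless $G_\sigma$ has no edges. So the total complex computes $H^*(F_I(P))$, naturally for injections of label sets.

Filter by $|I|$ minus the number of components of $G$. The complex of connected graphs on $n$ vertices has homology only in the degree with $n-1$ edges [Vas]. Hence the first page is a sum, over partitions of $I$, of tensor products indexed by the blocks. A block of size $n\ge2$ contributes degree at least $2(n-1)-(n-1)\ge n/2$. A singleton contributes $H^*(P)$.

In total degree $j$, all but at most $2j$ labels are therefore singletons carrying $1\in H^0(P)$. So this part of the first page is a finitely generated FI-module. Theorem 3.1 finishes the proof. $\square$

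### 4.2. Stabilization

Subdivide $X$ so that the closed stars of the junctions are disjoint. Let $L_v$ be the link of a junction $v$. Identify the open star of $v$, with $v$ removed, with $L_v\times(0,\infty)$. We call the second coordinate the *height*; it tends to infinity at $v$.

**Definition.** A *branch* $h$ at $v$ is a component $L_h$ of $L_v$. It is a branch *of* the piece that contains $L_h\times(0,\infty)$.

We use Moore models to make stabilization strictly associative. For a piece $P$, let $M_P(I)$ consist of a configuration in $F_I(P)$ together with numbers $\tau_h>0$, one for each branch of $P$. We require all points in branch $h$ to have height less than $\tau_h$. Forgetting these numbers is a homotopy equivalence.

For a branch $h$, let $M_h(I)$ consist of a number $\tau\ge0$ and a configuration in $F_I(L_h\times(0,\tau))$. This is a monoid, in which the left factor of a product is stacked above the right factor. It acts on $M_P$ from the left by inserting points above height $\tau_h$ and replacing $\tau_h$ with $\tau_h+\tau$. The actions of different branches commute.

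Let $\mathcal C_P$ and $\mathcal A_h$ be the singular chains of $M_P$ and $M_h$. Put $\Lambda_h=V\otimes C_*(L_h)$. Placing one point at $(y,\frac12)\in L_h\times(0,1)$ defines a chain map
$$\rho:\Lambda_h\to\mathcal A_h.$$
Acting by a single point of $L_h$ gives a *stabilization map* on the homology of $\mathcal C_P$.

**Lemma 4.2.** *Let $P$ be thick with at least one branch. The species $M(I)=H_j(F_I(P);\Bbbk)$ has a finite filtration that is preserved by all stabilization maps. Its quotients have the form $S\otimes\Pi_q$, where $\Pi_q$ is finite-dimensional of weight $q$. On each quotient, every stabilization map is induced by the multiplication $V\otimes S\to S$.*

*Proof.* For $J\subset I$, let $\pi_J:M(I)\to M(J)$ forget the other points. Define
$$M^q(I)=\{u:\pi_Ju=0\text{ whenever }|J|<q\}.$$
The dual of Lemma 4.1 says that $M^q=0$ for large $q$. Let $\Pi_q$ be the weight $q$ part of $M^q$. The maps $\pi_J$ with $|J|=q$ give an injection $M^q/M^{q+1}\to S\otimes\Pi_q$.

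Let $s$ be stabilization at some branch by a point labeled $i$. Then $\pi_Js=\pi_J$ if $i\notin J$, and $\pi_Js=s\pi_{J-i}$ if $i\in J$. So $s$ preserves $M^q$, and the injection carries it to multiplication. Since $\Pi_q$ generates $S\otimes\Pi_q$, the injection is onto. $\square$

**Corollary 4.3.** *If $P$ is thin, then $\mathcal H_0(P)=T$ and $\mathcal H_j(P)=0$ for $j>0$. If $P$ is thick, then $[\mathcal H_j(P)]\in\mathcal G_1$. In setting (C), every stabilization map on $\mathcal H_j(P)$ is an isomorphism in large weights.*

*Proof.* The components of the configuration space of an interval are contractible and correspond to linear orders. For thick pieces in (A) and (B), homology and cohomology have the same class, so Lemma 4.1 applies.

In (C), every piece has a branch. Consider the spectral sequence
$$H_p(\Sigma_n;H_j(F_n(P)))\Rightarrow H_{p+j}(B_n(P)),$$
and filter the coefficients as in Lemma 4.2. By Shap's lemma on induced modules (Shapiro's lemma), the quotients contribute $H_p(\Sigma_q\times\Sigma_{n-q};\Pi_q)$. Nakaoka proved that $H_p(\Sigma_n)\to H_p(\Sigma_{n+1})$ is an isomorphism for large $n$ [Nak]. So stabilization is an isomorphism on these groups, and hence on the abutment, for large $n$. This also gives $[\mathcal H_j(P)]\in\mathcal G_1$. $\square$

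### 4.3. Cubes

For a finite set $\mathfrak h$, an *$\mathfrak h$-cube* $U$ is a contravariant functor on the subsets of $\mathfrak h$. For $\alpha\subset\mathfrak h$, the *elementary cube* $E_\alpha$ has value $\Bbbk$ on the sets containing $\alpha$ and zero on the others. Its maps are identities whenever possible. A map $U\to N\otimes E_\alpha$ is the same as a map $U(\alpha)\to N$.

**Definition.** A cube $U$ in $\mathcal V$ is *flasque* if, for every $\alpha$, the complex
$$0\to U(\alpha)\to\bigoplus_{h\in\alpha}U(\alpha-h)\to\dots\to U(\emptyset)\to0\tag{1}$$
is exact except at $U(\alpha)$. For any cube, we denote the kernel at $U(\alpha)$ by $U^\circ(\alpha)$.

An extension of flasque cubes is flasque.

**Lemma 4.4.** *If $U$ is flasque, any choice of projections $U(\alpha)\to U^\circ(\alpha)$ induces an isomorphism $U\to\bigoplus_\alpha U^\circ(\alpha)\otimes E_\alpha$.*

*Proof.* The complex (1) for $E_\beta$ is acyclic unless $\beta=\alpha$. So the map induces a quasi-isomorphism on each complex (1). By induction on $|\alpha|$, it is an isomorphism at each $\alpha$. $\square$

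Let $\mathfrak h$ be any set of branches of a piece $P$, and put $\Lambda_\alpha=\bigotimes_{h\in\alpha}\Lambda_h$. The maps $\rho$ make
$$U_j(\alpha)=H_j(\Lambda_\alpha\otimes\mathcal C_P)$$
an $\mathfrak h$-cube. The next lemma allows us to treat thin and thick pieces alike.

**Lemma 4.5.** *For each $j$, the cube $U_j$ is flasque in all sufficiently large weights.*

*Proof.* If $P$ is thin, only $U_0$ is nonzero. Its maps append a letter at one end of a word. They are all isomorphisms in weights at least two, so the cube is flasque in those weights.

Suppose $P$ is thick. We may assume $\mathfrak h\ne\emptyset$. By the Künneth theorem,
$$U_j(\alpha)=\bigoplus_{b+\sum j_h=j}\ \bigotimes_{h\in\alpha}\big(V\otimes H_{j_h}(L_h)\big)\otimes\mathcal H_b(P).$$
The map in direction $h$ raises $b$ by $j_h$. Filter by $b$. In the associated graded cube, this map is zero if $j_h>0$ and is stabilization if $j_h=0$.

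The graded cube is therefore a sum indexed by the set $\beta$ of branches with $j_h>0$. The summand for $\beta$ vanishes unless $\alpha\supset\beta$. In the directions outside $\beta$, it is a finite sum of cubes
$$\gamma\longmapsto N\otimes V^{\otimes\gamma}\otimes\mathcal H_b(P),$$
where $N$ has bounded weight and the maps are stabilizations. It suffices to show that these cubes are flasque in large weights.

In (C), their maps are isomorphisms in large weights by Corollary 4.3. In (A) and (B), Lemma 4.2 reduces us to the cube $\gamma\mapsto V^{\otimes\gamma}\otimes S$. In weight $n$, its complex (1) is the augmented chain complex of the simplicial complex of partial injections $\gamma\to\{1,\dots,n\}$. This is a chessboard complex. For $n\ge2|\gamma|-1$, it has dimension $|\gamma|-1$ and is $(|\gamma|-2)$-connected [BLVZ]. This is the required exactness. $\square$

## 5. Configuration Spaces of General Complexes

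### 5.1. A Chain Model

For a junction $v$, put
$$\mathcal A_v=\bigotimes_{h\text{ at }v}\mathcal A_h,\qquad\Lambda_v=V\otimes C_*(L_v)=\bigoplus_{h\text{ at }v}\Lambda_h.$$
Let $\varepsilon:\Lambda_v\to V$ be induced by the augmentation of $C_*(L_v)$, and let $\widetilde\Lambda_v$ be its kernel. Put $\widetilde\Lambda_h=\Lambda_h\cap\widetilde\Lambda_v$. Define a right $\mathcal A_v$-module
$$K_v=\operatorname{Cone}\big(\widetilde\Lambda_v\otimes\mathcal A_v\to\mathcal A_v\big),\qquad c\otimes u\mapsto\rho(c)u.$$
The complex $\mathcal C=\bigotimes_P\mathcal C_P$ is a left module over $\mathcal A=\bigotimes_v\mathcal A_v$. For $W'\subset W$, set
$$K(W')=\Big(\bigotimes_{v\in W'}K_v\otimes\bigotimes_{v\notin W'}\mathcal A_v\Big)\otimes_{\mathcal A}\mathcal C.$$

**Lemma 5.1.** *In each setting, the homology of $K(W)$ is $\mathcal H_*(X)$. Over $\mathbb Z$, its homology is that of $C_*(F(X))$.*

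For graphs this is a version of the Świątkowski complex [Swi, CL, ADK]. The proof is in the appendix.

Sending every configuration to the generator of $S(I)$ gives a map of algebras $\eta:\mathcal A_v\to S$.

**Lemma 5.2.** *The map $\eta$ induces an isomorphism $H_0(K_v)\cong S$.*

*Proof.* It suffices to work with integral species, since $H_0$ is a cokernel. By making the heights distinct, we see that $H_0(\mathcal A_h)$ is spanned by words $w_h$ in the labels. Letters in different branches commute.

The right module $H_0(K_v)$ is generated by $1$, subject to $1\cdot x_h=1\cdot x_{h'}$ for single letters $x$. Induction on the length gives
$$1\cdot w_h=1\cdot\bar w_{h'}\qquad(h\ne h'),$$
where $\bar w$ is the reversed word. So the module is spanned by words in any one branch $h$. We must show that the order of the letters is irrelevant.

If some $L_h$ is not a point, choose that branch. Two points can be exchanged in $L_h\times\mathbb R$, and we are done.

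Otherwise $v$ has at least three branches. Passing through three of them gives $1\cdot(xy)_h=1\cdot(yx)_h$. Since
$$1\cdot(wxyw')_h=1\cdot(xyw')_h\,\bar w_{h'},$$
any two adjacent letters can be exchanged. $\square$

### 5.2. Adding Sinks

The next module models $v$ with an additional edge that ends at a sink. The factor $S$ records the points in the sink. We use only its algebraic definition.

**Definition.** Let $K_v^+$ be the cone of the map
$$\varphi:S\otimes\Lambda_v\otimes\mathcal A_v\to S\otimes\mathcal A_v,\qquad f\otimes c\otimes u\mapsto f\otimes\rho(c)u-f\varepsilon(c)\otimes u.$$
Define $K^+(W')$ by replacing each $K_v$ with $K_v^+$ in $K(W')$.

Let $S_+$ be the positive weight part of $S$, and let $Z$ be the kernel of the multiplication $S\otimes V\to S_+$. Put
$$Y_v=Z\oplus(S_+\otimes\widetilde\Lambda_v).$$

**Lemma 5.3.** *There is a homotopy equivalence of right $\mathcal A_v$-modules*
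$$K_v^+\simeq K_v\oplus(Y_v[1]\otimes\mathcal A_v).$$

For a graph, $K_v$ and $K_v^+$ amount to two projective presentations of $S$, and this is Schanuel's lemma. In general we also use that $v$ has more than one branch.

*Proof.* Choose a section $f\mapsto\sum f_k\otimes x_k$ of $S\otimes V\to S_+$, so that $S\otimes V\cong S_+\oplus Z$. Choose a point $y_h\in L_h$ in each branch at $v$. Define a map $\sigma_h$ from $S$ to the $0$-chains of $\mathcal A_h$ recursively, by
$$\sigma_h(1)=1,\qquad\sigma_h(f)=\sum\sigma_h(f_k)\,\rho(x_k\otimes y_h).$$
Then $\eta\sigma_h$ is the identity.

Fix a branch $h_0$ and write $\sigma=\sigma_{h_0}$. The point $y_{h_0}$ splits $\Lambda_v$ as $V\oplus\widetilde\Lambda_v$. Hence
$$S\otimes\Lambda_v\cong S_+\oplus\widetilde\Lambda_v\oplus Y_v.$$

On $S_+\otimes\mathcal A_v$, the map $\varphi$ is minus the inclusion, plus terms that lower the weight in $S$. So it maps this summand isomorphically onto a complement of $1\otimes\mathcal A_v$. By the recursion, that complement is the kernel of $f\otimes u\mapsto\sigma(f)u$.

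Cancel this contractible part of the cone. What remains is the cone of a map $(\widetilde\Lambda_v\oplus Y_v)\otimes\mathcal A_v\to\mathcal A_v$. On $\widetilde\Lambda_v$ it is the map defining $K_v$. On $Y_v$ it is the linear extension of the chain map $\psi$ given by
$$\psi\Big(\sum f_k\otimes x_k\Big)=\sum\sigma(f_k)\rho(x_k\otimes y_{h_0})\quad\text{on }Z,$$
$$\psi(f\otimes c)=\sigma(f)\rho(c)\quad\text{on }S_+\otimes\widetilde\Lambda_v.$$
It remains to show that $\psi$ is null-homotopic as a map $Y_v\to K_v$.

By Lemma 5.2 and semisimplicity, any map into the $0$-chains of $\mathcal A_v$ that is killed by $\eta$ is a boundary in $K_v$. This applies to the restriction of $\psi$ to $Z$. The complex $\widetilde\Lambda_v$ is the direct sum of the complexes $\widetilde\Lambda_h$ and of the objects $V\otimes(y_h-y_{h_0})$ for $h\ne h_0$. The same observation handles the latter summands.

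Finally, consider $S_+\otimes\widetilde\Lambda_h$. Choose a branch $h'\ne h$. Since $\eta(\sigma-\sigma_{h'})=0$, we have $\sigma-\sigma_{h'}=\partial\kappa$ for some map $\kappa:S\to(K_v)_1$. Then $\kappa(f)\rho(c)$ is a homotopy from $\sigma(f)\rho(c)$ to
$$\sigma_{h'}(f)\rho(c)=\rho(c)\sigma_{h'}(f).$$
The equality holds because different branches commute. The right side factors through the map whose cone is $K_v$, so it is null-homotopic in $K_v$. $\square$

### 5.3. Homology with Sinks

Fix $W'\subset W$. Let $R=S^{\otimes W'}$, with positive weight part $R_+$. Every module $R\otimes N$ is projective and flat. We will use the graded Nakayama lemma: a map between two such modules is an isomorphism if it is one modulo $R_+$.

For a piece $P$, let $\mathfrak h$ be the set of its branches at junctions in $W'$. Define an $\mathfrak h$-cube of complexes of $R$-modules by
$$D_P(\alpha)=R\otimes\Lambda_\alpha\otimes\mathcal C_P.$$
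For a branch $h$ at $v$, the map in direction $h$ is the action of $\rho$ on $\mathcal C_P$, minus multiplication by $\varepsilon$ in the factor of $R$ indexed by $v$. These maps commute. Note that $H_j(D_P(\alpha))=R\otimes U_j(\alpha)$, and that this cube reduces to $U_j$ modulo $R_+$.

Call a set of branches at $W'$ *admissible* if it contains at most one branch at each junction. Write $\alpha_P$ for the members of $\alpha$ that are branches of $P$. By its definition, $K^+(W')$ is the total complex
$$K^+(W')=\bigoplus_{\alpha\text{ admissible}}\Big(\bigotimes_PD_P(\alpha_P)\Big)[\,|\alpha|\,],\tag{2}$$
with tensor products taken over $R$. They agree with the derived tensor products, since the complexes are flat and bounded below.

**Definition.** A complex of $R$-modules has *finite type* if its homology is finitely generated in each degree and zero in negative degrees. A cube of complexes has finite type if all its values do.

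Since $R$ is Noetherian, complexes of finite type have resolutions by finitely generated projective modules. So finite type is preserved by derived tensor products, and also by extensions.

**Lemma 5.4.** *In the derived category of $\mathfrak h$-cubes of $R$-modules,*
$$D_P\cong G_P\oplus\bigoplus_{\alpha\subset\mathfrak h,\ j\ge0}R\otimes N_{\alpha,j}\otimes E_\alpha[j],$$
*where $G_P$ has finite type and each $N_{\alpha,j}$ is an object of $\mathcal V$. If $P$ is thick, then $[N_{\alpha,j}]\in\mathcal G_1$. If $P$ is thin, then $(1-[V])[N_{\alpha,j}]\in\mathcal G_0$.*

*Proof.* We first map $D_P$ to a sum of elementary cubes. Then we split this map, after discarding finitely many generators in each degree.

**Step 1.** By Lemma 4.5, choose $c_j$ such that $U_j$ is flasque in weights at least $c_j$. Let $\widehat N_{\alpha,j}$ be the part of $U_j^\circ(\alpha)$ in these weights. By semisimplicity, there is a chain map
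$$\Lambda_\alpha\otimes\mathcal C_P\to\bigoplus_j\widehat N_{\alpha,j}[j]$$
that induces a projection of each $U_j(\alpha)$ onto $\widehat N_{\alpha,j}$. Extending $R$-linearly, we obtain a map of cubes
$$\pi:D_P\to Q=\bigoplus_{\alpha,j}R\otimes\widehat N_{\alpha,j}\otimes E_\alpha[j].$$

By Lemma 4.4 and the Nakayama lemma, $H_j(\pi)$ maps $R\otimes U_j(\alpha)_{\ge c_j}$ isomorphically onto $H_j(Q(\alpha))$. So $H_j(\pi)$ is onto, and its kernel at $\alpha$ is isomorphic to the finitely generated module $R\otimes U_j(\alpha)_{<c_j}$. Therefore the homotopy fiber $G$ of $\pi$ has finite type.

**Step 2.** We describe maps out of $R\otimes N\otimes E_\alpha$ in the derived category. For $\beta\subset\alpha$, consider the cube equal to $\Bbbk$ on the subsets of $\mathfrak h-\beta$ and zero elsewhere. It represents evaluation at $\mathfrak h-\beta$, so it is projective. These cubes, placed in degrees $|\beta|$, form a resolution of $E_\alpha$. Indeed, at a set $\gamma$ they give the complex of subsets of $\alpha-\gamma$, which is acyclic unless $\alpha\subset\gamma$.

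It follows that
$$\operatorname{Hom}\big(R\otimes N\otimes E_\alpha[j],\,G[1]\big)=\operatorname{Hom}_R\big(R\otimes N,\,H_{j-1}(\Phi_\alpha)\big),$$
naturally in the $R$-module $R\otimes N$. Here $\Phi_\alpha$ is the total complex of the $G(\mathfrak h-\beta)[-|\beta|]$ for $\beta\subset\alpha$. Each of its homology modules is finitely generated.

**Step 3.** The connecting map $Q\to G[1]$ thus has components
$$\delta:R\otimes\widehat N_{\alpha,j}\to H_{j-1}(\Phi_\alpha).$$
The image of $\delta$ is finitely generated. So we can split $\widehat N_{\alpha,j}$ at some weight into a finite-dimensional lower part $N'_{\alpha,j}$ and an upper part $N_{\alpha,j}$, in such a way that $R\otimes N'_{\alpha,j}$ maps onto this image.

By projectivity there is a map $\theta:R\otimes N_{\alpha,j}\to R\otimes N'_{\alpha,j}$ such that $\delta\theta$ is the restriction of $\delta$. Put
$$Q''=\bigoplus_{\alpha,j}R\otimes N_{\alpha,j}\otimes E_\alpha[j].$$
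The inclusion minus $\theta$ is a map $Q''\to Q$ whose composite to $G[1]$ is zero. It therefore lifts to $D_P$.

This lift is a section of the composite of $\pi$ with the projection $Q\to Q''$. Hence $D_P\cong G_P\oplus Q''$, where $G_P$ is the fiber of that composite. The cube $G_P$ is an extension of $\bigoplus R\otimes N'_{\alpha,j}\otimes E_\alpha[j]$ by $G$, so it has finite type.

**Step 4.** Exactness of (1) in large weights gives
$$[N_{\alpha,j}]\equiv\sum_{\beta\subset\alpha}(-1)^{|\alpha-\beta|}[U_j(\beta)]\pmod{\mathcal G_0}.$$
Each $[U_j(\beta)]$ is a finite sum of classes $[V]^{|\beta|}[\mathcal H_b(P)]$. The assertions about $[N_{\alpha,j}]$ now follow from Corollary 4.3. $\square$

**Corollary 5.5.** *For all $i$, we have $(1-[V])^a[H_i(K^+(W'))]\in\mathcal G_{d-|W-W'|}$.*

*Proof.* Substitute Lemma 5.4 into (2) and expand. For each piece we choose either $G_P$ or one elementary summand. The resulting summand of $K^+(W')$ has the form
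$$N_1\otimes\dots\otimes N_s\otimes C[j_1+\dots+j_s].$$
Here the $N_k$ are objects $N_{\alpha,j_k}$ belonging to distinct pieces. The complex $C$ is formed as in (2) from cubes $G_P$ and $R\otimes E_\alpha$, so it has finite type.

Only finitely many summands contribute to $H_i$. The homology of $C$ has its class in $\mathcal G_{|W'|}$. Each thick piece contributes at most one factor in $\mathcal G_1$. Each thin piece contributes at most one factor in $(1-[V])^{-1}\mathcal G_0$. Multiplying these gives the claim. $\square$

We now prove Theorem 3.2.

*Proof.* Apply Lemma 5.3 at each junction of $W'$. This gives
$$K^+(W')\simeq\bigoplus_{J\subset W'}\Big(\bigotimes_{v\in J}Y_v[1]\Big)\otimes K(W'-J).\tag{3}$$
In particular, the homology of every $K(W')$ is finite-dimensional in each degree and weight.

For a complex $C$, write $p(C)=\sum_i[H_i(C)]q^i$. This series is multiplicative by the Künneth theorem. Inclusion–exclusion applied to (3) gives
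$$p(K(W))=\sum_{J\subset W}(-q)^{|J|}\Big(\prod_{v\in J}p(Y_v)\Big)\,p(K^+(W-J)).$$
Since $[Z]=[S][V]-[S]+1$, each $p(Y_v)$ is a polynomial in $q$ with coefficients in $\mathcal G_1$. By Corollary 5.5, every coefficient of $(1-[V])^ap(K(W))$ lies in $\mathcal G_d$. Lemma 5.1 identifies the coefficients of $p(K(W))$ with the classes $[\mathcal H_i(X)]$. $\square$

## 6. Configuration Spaces of Graphs

For graphs, the splitting of Lemma 5.4 is explicit and can be carried out over the integers. We use this to prove Theorem 2.4.

*Proof.* Work in setting (B) with $\mathbb Z$ in place of $\Bbbk$, and take $W'=W$. The proof of Lemma 5.3 used semisimplicity only to lift maps out of $S$, $S_+$, $Z$ and $S_+\otimes V$. These are free abelian in each weight. So (3) holds, and $H_*(F_n(X);\mathbb Z)$ is a direct summand of the weight $n$ homology of $K^+(W)$.

Every piece $P$ is thin, and every $L_h$ is a point. Up to quasi-isomorphism, we may therefore replace $D_P$ by the cube $\alpha\mapsto R\otimes V^{\otimes\alpha}\otimes T$. Let $k=|\mathfrak h|\le2$. The composite
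$$D_P(\mathfrak h)\to D_P(\emptyset)=R\otimes T\to R\otimes T_{\ge k}$$
is an isomorphism modulo $R_+$, and hence an isomorphism. So the constant cube with value $R\otimes T_{\ge k}$ is a retract of $D_P$.

At $\alpha$, the complementary summand is the cokernel of $D_P(\mathfrak h)\to D_P(\alpha)$. This cokernel is generated in weights less than $k$, so it is finitely generated.

By (2), $K^+(W)$ is quasi-isomorphic to a finite sum of complexes $N\otimes C$. Here $N$ is free abelian in each weight, and $C$ is a bounded complex of finitely generated $R$-modules. The torsion subgroup of $H_*(C)$ is an $R$-submodule. It is finitely generated by Theorem 3.1, so one positive integer annihilates it. The same integer annihilates the torsion of $N\otimes H_*(C)$. $\square$

## 7. Further Questions

Kosar's question [Kos] concerns all polychromatic configuration spaces, including the no $k$-equal spaces. There several points may occupy a junction at once, and a thin piece has homology in positive degrees. What replaces Lemma 4.5, and which denominators replace $1-[V]$?

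The exponents $a$ and $d$ in Theorem 2.1 do not depend on $i$, and they need not be optimal in a given degree. For graphs, the leading asymptotics in [HKW] determine the order of the pole at $t=1$ whenever they apply. What is this order for a general complex? What is the largest $j$ for which $e^{jt}$ occurs?

An has shown that torsion of every finite order occurs in the homology of unordered configuration spaces as the graph varies [An]. Theorem 2.4 bounds the torsion in the ordered case for a fixed graph. Is the torsion of $H_i(F_n(X);\mathbb Z)$ bounded independently of $n$ for every finite complex $X$ and every $i$?

## Appendix

Here we prove Lemma 5.1.

*Proof.* Fix a label set $I$. For a junction $v$, let $O_v\subset F_I(X)$ consist of the configurations with no point at $v$. For $i\in I$, let $O_{v,i}$ consist of the configurations satisfying one of the following:

- point $i$ is at $v$;
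- no point is at $v$, and point $i$ is strictly the highest point in one of the branches at $v$.

These sets are open.

Let $\Theta_v$ be a star-shaped graph with one outer vertex for each $i\in I$. Label its center by $O_v$, its $i$th outer vertex by $O_{v,i}$, and its $i$th edge by $O_v\cap O_{v,i}$. For a cell $\theta$ of $\prod_v\Theta_v$, let $O_\theta$ be the intersection of the labels. The cellular boundary makes
$$\bigoplus_\theta C_*(O_\theta)[\dim\theta]\tag{4}$$
a double complex.

Fix a singular simplex $\sigma$, and consider the cells of $\Theta_v$ whose labels contain it. If $\sigma\subset O_v$, they form a substar containing the center. Otherwise they form a single outer vertex or the empty set. So the cells $\theta$ with $\sigma\subset O_\theta$ form a complex that is contractible or empty. The sets $O_\theta$ cover $F_I(X)$. By the theorem on small simplices, the total complex of (4) is quasi-isomorphic to $C_*(F_I(X))$.

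A cell $\theta$ distinguishes a label $i_v$ at each junction where its component is not the center. The set $O_\theta$ is empty unless these labels are distinct. Assume they are distinct, and let $J$ be the set of remaining labels. Let $M(J)$ be the Moore model for $F_J(X-W)$. It is the disjoint union of the products $\prod_PM_P(J_P)$ over all distributions of $J$ among the pieces.

For each distinguished label $i_v$, put $Z_v=L_v$ if $\theta_v$ is an edge, and $Z_v=\operatorname{Cone}(L_v)$ if $\theta_v$ is an outer vertex. Parametrize the cone by $L_v\times[\frac12,\infty]$, with its apex at $\infty$ and with $L_v$ at level $\frac12$. Define
$$\prod_vZ_v\times M(J)\to O_\theta$$
as follows. If the coordinate in $Z_v$ is $(y,s)$ with $y\in L_h$, place point $i_v$ at $(y,\tau_h+s)$. If it is the apex, place the point at $v$.

This map is a homotopy equivalence. To see this, forget the distinguished points, but remember their coordinates in $L_v$ when $\theta_v$ is an edge. Sliding the distinguished points along their rays shows that this is a homotopy equivalence from $O_\theta$ to a product of links with $F_J(X-W)$. Its composite with our map only contracts the cones and forgets the numbers $\tau_h$.

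These maps commute strictly with the face maps of (4). On the source, the face at an outer vertex is the inclusion $L_v\subset\operatorname{Cone}(L_v)$. The face at the center inserts a point at height $\tau_h+\frac12$ and increases $\tau_h$ by one. This is the action of $\rho$.

Apply the Eilenberg–Zilber map, and replace the chains of each cone by $\mathbb Z$ using the augmentation. We obtain the complex
$$\bigotimes_v\big(\mathbb Z\oplus V\oplus\Lambda_v[1]\big)\otimes\mathcal C,$$
in which $\Lambda_v[1]$ maps to $V$ by $-\varepsilon$ and to $\mathbb Z$ by the action of $\rho$ on $\mathcal C$. Since $\varepsilon$ is onto, replacing a factor by $\mathbb Z\oplus\widetilde\Lambda_v[1]$ gives a subcomplex with acyclic quotient. Doing this at every junction leaves $K(W)$.

All these quasi-isomorphisms are equivariant for permutations of $I$. All the complexes are bounded below and free over the integral group ring of the permutation group. The quasi-isomorphisms are therefore equivariant homotopy equivalences, and they remain equivalences in each of the settings (A), (B) and (C). $\square$
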